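\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\dom}{dom}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\es}{\varnothing}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{problem}{Problem}

\title[Direct products of Boolean algebras]{Direct products of Boolean algebras represent every commutative semigroup}
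\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isomorphism types of Boolean algebras form a commutative monoid under direct product. It is known to contain every Abelian group (Ad\'amek, Koubek, and Trnkov\'a, 1975) and every countable commutative semigroup (Ketonen, 1978). We prove that it contains every commutative semigroup~$S$, and that for infinite~$S$, algebras with at most~$|S|$ elements suffice. This bound is sharp. We also prove that every countable simple conical refinement monoid is isomorphic to the monoid of types of \emph{all} direct factors of finite powers of some Boolean algebra with at most~$\aleph_1$ elements. All results are theorems of ZFC.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A \emph{representation} of a commutative semigroup~$S$ by direct products of Boolean algebras is a family $(B_s\mid s\in S)$ of pairwise non-isomorphic Boolean algebras such that
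\[
B_{s+t}\cong B_s\times B_t\quad\text{for all }s,t\in S\,.
\]
By Stone duality, this amounts to a family of pairwise non-homeomorphic \emph{Boolean} (i.e., compact, Hausdorff, zero-dimensional) spaces with $X_{s+t}\cong X_s\sqcup X_t$. For an infinite cardinal~$\kappa$, denote by~$\BA_\kappa$ the monoid of isomorphism types of Boolean algebras with at most~$\kappa$ elements.

The study of such representations grew out of Tarski's questions on direct decompositions. Hanf~\cite{Hanf} found a Boolean algebra isomorphic to its cube but not to its square, that is, a representation of the two-element group. The general problem of determining which commutative semigroups can be represented by the products of a given category was developed by Trnkov\'a~\cite{Trn75,Trn79}. For Boolean algebras there are two main results. Ad\'amek, Koubek, and Trnkov\'a~\cite{AKT} represented all Abelian \emph{groups}. Ketonen~\cite{Ket} embedded all \emph{countable} commutative semigroups into~$\BA_{\aleph_0}$ (see also Pierce~\cite{Pierce}). Ketonen's theorem was recently refined, still for countable semigroups, by Gonzalez, Harrison-Trainor, and Montalb\'an \cite[Theorem~1.18]{GHM}. Those results leave open whether \emph{every} commutative semigroup has a representation, and we know of no earlier answer to that question.

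In this paper we answer it by proving that \emph{every commutative semigroup with at most~$\kappa$ elements embeds into~$\BA_\kappa$, for every infinite cardinal~$\kappa$} (Theorem~\ref{T:Main}). The statement fails for semigroups with~$\kappa^+$ elements, even if each element has only finitely many summands (Proposition~\ref{P:Sharp}).

A finer problem is to prescribe the whole monoid~$\Typ B$ of isomorphism types of direct factors of finite powers of a Boolean algebra~$B$. It is always a conical refinement monoid. For countable~$B$ those monoids were investigated by Dobbertin~\cite{Dob}. An uncountable example is given by van Douwen's compact space~\cite{vD}, whose clopen subsets are classified up to homeomorphism by a real-valued measure. We prove that \emph{every countable simple conical refinement monoid is isomorphic to~$\Typ B$ for some~$B$ with at most~$\aleph_1$ elements} (Corollary~\ref{C:Simple}). Only two nonzero monoids in that class arise from countable algebras.

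Both arguments start with a group action for which \emph{equidecomposability} behaves as required, and enlarge the space until homeomorphism implies equidecomposability. For Theorem~\ref{T:Main}, the action comes from Ketonen's theorem and the Compactness Theorem, and the enlargement is provided by Lemma~\ref{L:Rigid}. For Corollary~\ref{C:Simple}, no new types may be created. This requires an extension lemma for invariant measures (Lemma~\ref{L:MeasExt}), which we iterate along an $\omega_1$-sequence of countable Boolean algebras. The homeomorphisms are then read off from the failure of relative completeness at the limit stages.

\section{Basic concepts}\label{S:Basic}

\subsection{Semigroups and monoids}
All semigroups and monoids written additively are commutative. We write $s\leq t$, and call~$s$ a \emph{summand} of~$t$, if either $s=t$ or $s+r=t$ for some~$r$. A monoid~$M$ is \emph{conical} if $a+b=0$ implies $a=b=0$. It is \emph{simple} if for all $a,b\in M$ with $b\neq0$ there is $n<\omega$ such that $a\leq nb$. It is a \emph{refinement monoid} if whenever $a_0+a_1=b_0+b_1$, there are~$c_{ij}$ with $a_i=c_{i0}+c_{i1}$ and $b_j=c_{0j}+c_{1j}$. An \emph{atom} of~$M$ is a nonzero element that is not a sum of two nonzero elements. Finite sets count as countable.

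We will use the following result of~\cite{Ket}.

\begin{theorem}[Ketonen]\label{T:Ket}
Every countable commutative semigroup embeds into $\BA_{\aleph_0}$.
\end{theorem}

\subsection{Boolean spaces and group actions}
We denote by~$\Clop X$ the algebra of clopen subsets of a Boolean space~$X$. For infinite~$\kappa$, it has at most~$\kappa$ elements iff~$X$ has weight at most~$\kappa$. A continuous map is \emph{semi-open} if the image of each nonempty open set has nonempty interior. A \emph{swap} of two disjoint clopen sets is a self-homeomorphism of~$X$ that exchanges them and fixes all other points.

Groups always act by homeomorphisms. Let a group~$G$ act on~$X$ and let $U,V\in\Clop X$. A map $f\colon U\to X$ is \emph{piecewise in~$G$} if~$U$ has a finite clopen partition on each block of which~$f$ agrees with an element of~$G$. We write $U\sim_GV$ if some bijection from~$U$ onto~$V$ is piecewise in~$G$.

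\begin{definition}\label{D:pfree}
Let~$p$ be a continuous map from~$X$ to a metrizable Boolean space. The action of~$G$ on~$X$ is \emph{$p$-free} if $\setm{x}{p(gx)=p(x)}$ has empty interior for every $g\neq1$. It is \emph{topologically free} if the same holds for the sets $\setm{x}{gx=x}$.
\end{definition}

Every $p$-free action is topologically free. For a $p$-free action, maps that are piecewise in~$G$ are determined by countably many data, however large~$G$ and~$X$ may be:

\begin{lemma}\label{L:Unique}
Suppose that the action is $p$-free. If $g,g'\in G$ and $pg=pg'$ on a nonempty open set, then $g=g'$. Hence, if $f,f'\colon U\to X$ are piecewise in~$G$ and $pf=pf'$, then $f=f'$.
\end{lemma}

\begin{proof}
Apply the definition to~$g'g^{-1}$.
\end{proof}

\section{Semigroups of equidecomposability types}\label{S:Equi}

Non-isomorphism of Boolean algebras is not a first-order condition. On the other hand, for a fixed group~$G$, the failure of $U\sim_GV$ is expressed by a set of first-order sentences. This lets us transfer Ketonen's theorem to all cardinalities, in a weakened form.

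\begin{lemma}\label{L:Equi}
Let~$\kappa$ be an infinite cardinal and let~$S$ be a commutative semigroup with $|S|\leq\kappa$. There are a group~$G$ with $|G|\leq\kappa$, acting on a nonempty Boolean space~$X$ of weight at most~$\kappa$, and sets $U_s\in\Clop X$, such that for all $s,t\in S$:
\begin{enumerate}[\upshape(1)]
\item $U_{s+t}$ is the disjoint union of~$gU_s$ and~$hU_t$ for some $g,h\in G$;
\item $U_s\sim_GU_t$ implies $s=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$G$ be the free group on letters~$g_{s,t}$ and~$h_{s,t}$, for $s,t\in S$. Expand the language of Boolean algebras by a constant~$u_s$ for each $s\in S$ and a unary operation for each element of~$G$. Consider the following axioms:
\begin{itemize}
\item the structure is a Boolean algebra with $0\neq1$, on which~$G$ acts by automorphisms;
\item $u_{s+t}$ is the disjoint join of $g_{s,t}u_s$ and $h_{s,t}u_t$;
\item for $s\neq t$ and any finite sequence $g_1,\dots,g_n$ in~$G$: there are no $x_1,\dots,x_n$ such that~$u_s$ is the disjoint join of the~$x_k$ and~$u_t$ is the disjoint join of the~$g_kx_k$.
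\end{itemize}
The indices occurring in finitely many axioms lie in a countable subsemigroup~$S_0$ of~$S$. Theorem~\ref{T:Ket} yields pairwise non-homeomorphic Boolean spaces~$K_s$, for $s\in S_0$, with $K_{s+t}\cong K_s\sqcup K_t$. Let~$K$ be obtained by adding a point at infinity to the topological sum of all $K_s\times\set{0,1}$. Interpret~$u_s$ by $K_s\times\set{0}$ for $s\in S_0$.

Let~$W$ be a clopen subset of $K_{s+t}\times\set{0}$ homeomorphic to~$K_s$. A swap of $K_s\times\set{0}$ with $K_s\times\set{1}$, followed by a swap of $K_s\times\set{1}$ with~$W$, carries~$u_s$ onto~$W$. We can thus interpret~$g_{s,t}$ and~$h_{s,t}$, for $s,t\in S_0$, so that the corresponding axioms of the second kind hold. Interpret all remaining letters by the identity and all remaining constants by~$\es$. Since equidecomposable sets are homeomorphic, $\Clop K$ satisfies the given finite set of axioms.

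By the Compactness and L\"owenheim--Skolem Theorems, the whole theory has a model with at most~$\kappa$ elements. Let~$X$ be its Stone space.
\end{proof}

\section{A rigidity lemma for group actions}\label{S:Rigid}

The goal of this section is Lemma~\ref{L:Rigid}, which embeds any Boolean $G$-space into a space whose topology remembers the action. We will use twice the following variant of the Alexandroff duplicate.

Let~$X$ be a Boolean space and let $f_i\colon K_i\to X$, for $i\in I$, be continuous maps from Boolean spaces. Let~$K^*$ be the topological sum of the~$K_i$ with a point~$\infty$ added at infinity. The space obtained by \emph{attaching the~$K_i$ to~$X$ along the~$f_i$} is the closed subspace
\[
Z=(X\times\set{\infty})\cup\setm{(f_i(y),y)}{i\in I,\ y\in K_i}
\]
of $X\times K^*$. We view~$Z$ as the disjoint union of the closed set~$X$ and the clopen sets~$K_i$. The first projection is a retraction $\rho\colon Z\to X$ extending all~$f_i$. For every $R\in\Clop Z$,
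\begin{equation}\label{Eq:Cofinite}
R\cap K_i=\rho^{-1}[R\cap X]\cap K_i\quad\text{for all but finitely many }i\,,
\end{equation}
because the symmetric difference of~$R$ and $\rho^{-1}[R\cap X]$ is compact and misses~$X$. If~$|I|$ and the weights of~$X$ and of all~$K_i$ are bounded by an infinite cardinal~$\kappa$, then so is the weight of~$Z$.

We first label the points of~$X$. As in Ketonen~\cite{Ket}, the labels are made of Cantor--Bendixson ranks.

\begin{lemma}\label{L:Label}
Let~$\kappa$ be infinite. Every nonempty Boolean space~$X$ of weight at most~$\kappa$ is a retract of a Boolean space~$L$, of weight at most~$\kappa$, such that every homeomorphism between open subsets of~$L$ fixes all points of~$X$ in its domain.
\end{lemma}

\begin{proof}
Write $\Clop X=\setm{W_\xi}{0<\xi<\kappa}$ and pick a dense subset~$D_\xi$ of~$W_\xi$ with at most~$\kappa$ elements. Let~$K_\xi$ be obtained by identifying the top of the ordinal interval $[0,\omega^\xi]$ with a point of the Cantor set; we call the resulting point a \emph{joint of index~$\xi$}. For all~$\xi$, all $d\in D_\xi$, and all $n<\omega$, attach a copy of~$K_\xi$ to~$X$ along the constant map with value~$d$. Denote the resulting space by~$L$. By~\eqref{Eq:Cofinite},
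\begin{equation}\label{Eq:Joints}
W_\xi=X\cap\ol{\set{\text{joints of index }\xi}}\,.
\end{equation}

Call a point \emph{mixed} if each of its neighborhoods contains both an isolated point and a copy of the Cantor set. The joint is the only mixed point of~$K_\xi$. As~$X$ is one of the~$W_\xi$, the set of mixed points of~$L$ consists of the joints, which are isolated in that set, and the points of~$X$, which are not. Further, the index of a joint is its Cantor--Bendixson rank within the closure of the set of isolated points of~$L$.

All those descriptions are local. By~\eqref{Eq:Joints}, a homeomorphism between open subsets of~$L$ thus preserves membership in each~$W_\xi$. Those sets separate the points of~$X$.
\end{proof}

\begin{lemma}[Rigidity Lemma]\label{L:Rigid}
Let~$\kappa$ be an uncountable cardinal and let a group~$G$, with $|G|\leq\kappa$, act on a nonempty Boolean space~$X$ of weight at most~$\kappa$. Then the action extends to a Boolean space $Z\supseteq X$ of weight at most~$\kappa$, with an equivariant retraction $\rho\colon Z\to X$, such that the following holds: every homeomorphism $\varphi\colon P\to Q$ between clopen subsets of~$Z$ restricts to a bijection $P\cap X\to Q\cap X$ which is piecewise in~$G$.
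\end{lemma}

\begin{proof}
Let~$G$ act on~$(2^\omega)^G$ by shifts. The diagonal action on $X'=X\times(2^\omega)^G$ is $p$-free, where $p\colon X'\to2^\omega$ is the coordinate at $1\in G$. Moreover, $X\cong X\times\set{0}$ is an invariant subspace and an equivariant retract of~$X'$. The statement for~$X'$ therefore implies the one for~$X$. Hence we may assume that the action on~$X$ is $p$-free for some $p\colon X\to2^\omega$.

Let~$L$ be given by Lemma~\ref{L:Label}, with retraction $r\colon L\to X$. For each $i=(g,\alpha)\in G\times\omega_1$, attach a copy~$L_i$ of~$L$ to~$X$ along~$gr$. This defines~$Z$ and~$\rho$. Let $h\in G$ carry~$L_{(g,\alpha)}$ identically onto~$L_{(hg,\alpha)}$. This extends the action to~$Z$ and makes~$\rho$ equivariant. For $i=(g,\alpha)$ and $x\in X$, denote by~$e_i(x)$ the copy of~$g^{-1}x$ in~$L_i$. Then~$e_i$ is a continuous section of~$\rho$, so~\eqref{Eq:Cofinite} yields, for every $R\in\Clop Z$,
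\begin{equation}\label{Eq:Sections}
e_i^{-1}[R]=R\cap X\quad\text{for all but finitely many }i\,.
\end{equation}

Say that $z\in Z$ \emph{has label} $x\in X$ if some homeomorphism from an open neighborhood of~$z$ onto an open subset of~$L$ sends~$z$ to~$x$. By Lemma~\ref{L:Label}, the only point of~$L_i$ with label~$x$ is the copy of~$x$. On the other hand, by~\eqref{Eq:Sections}, each neighborhood in~$Z$ of a point $x\in X$ contains infinitely many points~$e_{(1,\alpha)}(x)$, all with label~$x$. Thus~$X$ consists exactly of those points of~$Z$ each neighborhood of which contains two distinct points with a common label. Since~$\varphi$ and~$\varphi^{-1}$ preserve labels, $\varphi$ restricts to a bijection $\psi\colon P\cap X\to Q\cap X$.

For $i=(g,\alpha)$, consider the map $f_i=\rho\varphi e_i\colon e_i^{-1}[P]\to X$. For~$x$ in its domain, $\varphi e_i(x)$ lies outside~$X$, thus in some~$L_{(h,\beta)}$, and it has label~$g^{-1}x$. Hence $f_i(x)=hg^{-1}x$. As $(h,\beta)$ is a locally constant function of~$x$, the map~$f_i$ is piecewise in~$G$.

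Let $W\in\Clop X$. Applying~\eqref{Eq:Sections} to $R=(\rho\varphi)^{-1}[W]$, we get
\begin{equation}\label{Eq:Converge}
f_i^{-1}[W]=\psi^{-1}[W]\quad\text{for all but finitely many }i\,.
\end{equation}
Use this first for the countably many sets $W=p^{-1}[A]$, where $A\in\Clop2^\omega$. It follows that for all but countably many~$i$, the domain of~$f_i$ is $P\cap X$ and $pf_i=p\psi$. By Lemma~\ref{L:Unique}, all those~$f_i$ are equal to a single map~$f$. There are infinitely many such indices, so~\eqref{Eq:Converge} now gives $f^{-1}[W]=\psi^{-1}[W]$ for \emph{every} $W\in\Clop X$. Therefore $\psi=f$ is piecewise in~$G$.
\end{proof}

\section{Representing commutative semigroups}\label{S:Semigroups}

We can now prove our first main result. For $\kappa=\aleph_0$ it is Ketonen's theorem, with the additional statement on factors contained in \cite[Theorem~1.18]{GHM}.

\begin{theorem}\label{T:Main}
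Let~$\kappa$ be an infinite cardinal. Every commutative semigroup~$S$ with at most~$\kappa$ elements has a representation $(B_s\mid s\in S)$ by direct products of Boolean algebras with at most~$\kappa$ elements. It can be chosen so that~$B_s$ is isomorphic to a direct factor of~$B_t$ iff $s\leq t$.
\end{theorem}

\begin{proof}
For the first statement we may assume, by Theorem~\ref{T:Ket}, that~$\kappa$ is uncountable. Apply Lemma~\ref{L:Rigid} to the action given by Lemma~\ref{L:Equi}, and set $X_s=\rho^{-1}[U_s]$. Since~$\rho$ is equivariant, Lemma~\ref{L:Equi}(1) yields $X_{s+t}\cong X_s\sqcup X_t$. Since $X_s\cap X=U_s$, any homeomorphism $X_s\to X_t$ yields $U_s\sim_GU_t$, thus $s=t$. Hence the algebras $B_s=\Clop X_s$ represent~$S$.

For the second statement we enlarge~$S$. Let~$S^0$ be~$S$ with a new zero adjoined. Let~$E$ be the quotient of $S^0\times S\times\set{0,1}$ obtained by identifying $(r,s,0)$ with $(r,s,1)$ whenever $r\in s+S^0$. Addition in the first coordinate defines an action of~$S$ on~$E$. It makes $S'=S\sqcup E\sqcup\set{\infty}$ a commutative semigroup, in which~$\infty$ is absorbing and $E+E=\set{\infty}$. Represent~$S'$ as above. Let $s,t\in S$ and suppose that~$B_s$ is isomorphic to a factor of~$B_t$. The elements $x=(0,s,0)$ and $y=(0,s,1)$ satisfy $s+x=s+y$, so $B_t\times B_x\cong B_t\times B_y$. Thus $t+x=t+y$, which means that $s\leq t$. The converse is clear.
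\end{proof}

An element of~$\BA_\kappa$ has at most~$\kappa$ summands, so a group with~$\kappa^+$ elements does not embed into~$\BA_\kappa$. The number of summands is not the only obstruction.

\begin{proposition}\label{P:Sharp}
For every infinite cardinal~$\kappa$, there is a commutative semigroup with~$\kappa^+$ elements, each of them with finitely many summands, which does not embed into~$\BA_\kappa$.
\end{proposition}

\begin{proof}
Let~$S$ be defined by generators $a$, $c$, $b_i$, $d_i$ and relations $a+b_i=c+d_i$, for $i<\kappa^+$. Applying a relation changes neither the length of a word nor its set of indices. Hence each element is represented by finitely many words, and it has finitely many summands. No relation applies to $b_i+d_j$, so $b_i+d_j\neq b_j+d_i$ for $i\neq j$.

Suppose that $A\times B_i\cong C\times D_i$ for all $i<\kappa^+$, where $|A|,|C|\leq\kappa$. The common refinement of the two decompositions yields $x_i\in A$, $y_i\in C$, and a Boolean algebra~$E_i$ such that
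\[
B_i\cong(C\res y_i)\times E_i\quad\text{and}\quad D_i\cong(A\res x_i)\times E_i\,.
\]
There are $i\neq j$ with $(x_i,y_i)=(x_j,y_j)$, and then $B_i\times D_j\cong B_j\times D_i$.
\end{proof}

\section{Extending invariant V-measures}\label{S:Measures}

This section provides the two one-step extension results needed for Theorem~\ref{T:Simple}, one for groups and one for spaces. Throughout, $M$ is a nonzero countable simple conical refinement monoid without atoms.

A \emph{V-measure} on a Boolean space~$X$ is a finitely additive map $\mu\colon\Clop X\to M$, vanishing exactly at~$\es$, such that whenever $\mu(U)=a_1+a_2$, there is a clopen partition $U=U_1\sqcup U_2$ with $\mu(U_k)=a_k$. For the following two results, see Dobbertin~\cite{Dob} or Wehrung \cite[Ch.~4]{WBook}.

\begin{theorem}[Dobbertin, Vaught]\label{T:DV}\hfill
\begin{enumerate}[\upshape(1)]
\item For every $u\in M$, some metrizable Boolean space~$X$ carries a V-measure with $\mu(X)=u$.
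\item Between any two such spaces there is a measure-preserving homeomorphism.
\end{enumerate}
\end{theorem}

For the rest of this section we fix a nonempty metrizable Boolean space~$X$ with a V-measure~$\mu$. Since~$M$ has no atoms, $X$ has no isolated points. Denote by~$\Gamma$ the Polish group of all $\mu$-preserving self-homeomorphisms of~$X$. A basic neighborhood of $s\in\Gamma$ consists of all~$s'$ such that $s'A=sA$ for each block~$A$ of a given finite clopen partition. By Theorem~\ref{T:DV}(2), any two disjoint clopen sets of equal measure have a swap in~$\Gamma$.

\begin{lemma}\label{L:Small}\hfill
\begin{enumerate}[\upshape(1)]
\item For every nonzero $e\in M$, each point has arbitrarily small clopen neighborhoods of measure at most~$e$.
\item Let $G\leq\Gamma$ be topologically free, let $F\subseteq\Gamma$ be finite, and let $N_1,\dots,N_m$ be nonempty open sets. There are clopen sets $E_k\subseteq N_k$, all of the same nonzero measure, such that $fE_k\cap f'E_l=\es$ for all $k\neq l$ and $f,f'\in F$, while $gE_k\cap g'E_k=\es$ for all distinct $g,g'\in F\cap G$.
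\item Let $\mu(U)=a_1+a_2$ with $a_1,a_2\neq0$, and let $Z_1,Z_2\subseteq U$ be finite and disjoint. There is a clopen partition $U=U_1\sqcup U_2$ with $Z_k\subseteq U_k$ and $\mu(U_k)=a_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad}~(1). By simplicity and refinement, every clopen set splits into finitely many clopen sets of measure at most~$e$.

\emph{Ad}~(2). Choose points $x_k\in N_k$ successively, each outside a suitable nowhere dense set, so that the singletons~$\set{x_k}$ satisfy the disjointness conditions. Small enough clopen neighborhoods then satisfy them too. By~(1), induction, and the definition of a V-measure, those neighborhoods contain clopen sets of a common nonzero measure.

\emph{Ad}~(3). Start with any partition with the required measures. If, say, $z\in Z_1\cap U_2$, pick a nonempty clopen set $W\subseteq U_1$ missing $Z_1\cup Z_2$. By~(1), we can exchange a small neighborhood of~$z$ with a subset of~$W$ of the same measure. Repeat this for each misplaced point.
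\end{proof}

The next lemma adapts the familiar Baire category construction of free products (compare Hull and Osin~\cite{HO}).

\begin{lemma}\label{L:GroupExt}
Let~$p$ be a continuous map from~$X$ to a metrizable Boolean space, constant on no nonempty open set. Every countable $p$-free subgroup~$G$ of~$\Gamma$ is contained in a countable $p$-free subgroup~$G'$ of~$\Gamma$ such that all $G'$-orbits are dense and $\mu(U)=\mu(V)$ implies $U\sim_{G'}V$.
\end{lemma}

\begin{proof}
Fix a nonempty clopen set~$U$ and a word
\[
w(s)=g_ns^{\varepsilon_n}g_{n-1}\cdots g_1s^{\varepsilon_1}g_0\,,
\]
where $n\geq1$, $g_k\in G$, $\varepsilon_k=\pm1$, and $g_k\neq1$ whenever $\varepsilon_{k+1}=-\varepsilon_k$. The set of all $s\in\Gamma$ such that $p(w(s)x)\neq p(x)$ for some $x\in U$ is open. We verify that it is dense.

Let $s\in\Gamma$ and let~$\cP$ be a finite clopen partition. Pick $x_0\in U$ and set $x_k=s^{\varepsilon_k}g_{k-1}x_{k-1}$ for $1\leq k\leq n$. Given sets $E_0,\dots,E_n$, write
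\[
(D_k,R_k)=\begin{cases}
(g_{k-1}E_{k-1},E_k)&\text{if }\varepsilon_k=1\,,\\
(E_k,g_{k-1}E_{k-1})&\text{if }\varepsilon_k=-1\,.
\end{cases}
\]
There are blocks $A_k\in\cP$ and open neighborhoods~$N_k$ of~$x_k$, with $N_0\subseteq U$, such that $D_k\subseteq A_k$ and $R_k\subseteq sA_k$ as soon as $E_j\subseteq N_j$ for all~$j$. After replacing~$N_0$ and~$N_n$ by nonempty open subsets, we may assume that $p[N_0]\cap p[g_nN_n]=\es$. Apply Lemma~\ref{L:Small}(2), with~$F$ consisting of~$1$, $s$, and all~$g_k$ and~$sg_k$, to choose simultaneously sets $E_k\subseteq N_k$ and $T_k\subseteq sA_k$.

Two of the~$D_k$, or two of the~$R_k$, can come from the same~$E_j$ only if $\varepsilon_{j+1}=-\varepsilon_j$. They are then~$E_j$ and~$g_jE_j$, with $g_j\neq1$. Hence the~$D_k$ are pairwise disjoint, and so are the~$R_k$. The~$T_k$ are disjoint from each other and from all~$sD_l$ and~$R_l$. Let $\tau\in\Gamma$ first swap each~$sD_k$ with~$T_k$, and then swap each~$T_k$ with~$R_k$. The element $s'=\tau s$ satisfies $s'A=sA$ for all $A\in\cP$ and $s'D_k=R_k$ for all~$k$. Thus $w(s')E_0=g_nE_n$, which proves density.

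By Baire's Theorem, $G\cup\set{s}$ generates a $p$-free group for a dense set of elements~$s$. Iterating along a countable base of~$\Gamma$, we get a countable dense $p$-free group $G'\supseteq G$.

By Lemma~\ref{L:Small}(1), a swap carries a neighborhood of any given point into any given nonempty open set. By density of~$G'$, all $G'$-orbits are dense. Finally let $\mu(U)=\mu(V)$ and let $\theta\colon U\to V$ be a measure-preserving homeomorphism. By Lemma~\ref{L:Small}(1) and compactness, $U$ splits into finitely many clopen sets~$N$ for each of which there is a clopen set of measure~$\mu(N)$ disjoint from $N\cup\theta N$. A product of two swaps, thus also an element of~$G'$, carries~$N$ onto~$\theta N$. Hence $U\sim_{G'}V$.
\end{proof}

\begin{notation}\label{N:Y}
Let $G\leq\Gamma$ be countable and let $(O_i\mid i\in I)$ be a countable family of open subsets of~$X$. For a finite set $t\subseteq G\times I$, put $O_t=\bigcap_{(g,i)\in t}gO_i$, with $O_\es=X$. Identifying subsets with their characteristic functions, we denote by~$Y$ the closure, in $X\times2^{G\times I}$, of
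\[
Y^\circ=\setm{(x,t)}{t\subseteq G\times I\text{ is finite and }x\in O_t}\,.
\]
The group~$G$ acts on~$Y$, by left translation on the second coordinate, and the projection $\pi\colon Y\to X$ is an equivariant surjection. We set $T_{g,i}=\setm{(x,t)\in Y}{(g,i)\in t}$.
\end{notation}

Every clopen subset of~$Y$ is a finite union of sets
\begin{equation}\label{Eq:Basic}
b=\setm{(x,t)\in Y}{x\in A\text{ and }t\cap(H\times K)=t_0}\,,
\end{equation}
where $A\in\Clop X$, the sets $H\subseteq G$ and $K\subseteq I$ are finite, and $t_0\subseteq H\times K$. As $\pi[b\cap Y^\circ]=A\cap O_{t_0}$, we get
\begin{equation}\label{Eq:Image}
\pi[b]=A\cap\ol{O_{t_0}}\,.
\end{equation}
In particular, $\pi$ is semi-open.

\begin{lemma}[Measure Extension Lemma]\label{L:MeasExt}
In the context of Notation~\textup{\ref{N:Y}}, suppose that~$G$ is topologically free and that $O_i=X$ for infinitely many~$i$. Then~$Y$ carries a $G$-invariant V-measure~$\nu$ such that $\nu(\pi^{-1}[A])=\mu(A)$ for all $A\in\Clop X$.
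\end{lemma}

\begin{proof}
A \emph{selection} is a family $c=(c_i\mid i\in I)$ of clopen sets $c_i\subseteq O_i$. It defines a continuous equivariant section of~$\pi$,
\[
\sigma_c(x)=\bigl(x,\setm{(g,i)}{x\in gc_i}\bigr)\,,
\]
and thus a $G$-invariant finitely additive map $\nu_c\colon b\mapsto\mu(\sigma_c^{-1}[b])$ on~$\Clop Y$, which extends~$\mu$. We will obtain~$\nu$ as an eventually constant limit of such maps.

Say that~$c$ \emph{meets} an open set $b\subseteq Y$ if $\sigma_c^{-1}[b]\neq\es$. If~$c$ meets each member of a finite family of open sets, then there is a finite set $Z\subseteq X$ such that the same holds for every selection~$c'$ with $c'_i\cap Z=c_i\cap Z$ for all~$i$. We call~$Z$ a \emph{witness set}.

A \emph{window} is given by a finite clopen partition~$\cP$ of~$X$ and finite sets $F\subseteq G$ and $J\subseteq I$, with $1\in F$. We identify it with the subalgebra~$\cD$ of~$\Clop Y$ generated by all~$\pi^{-1}[A]$, for $A\in\cP$, and all~$T_{g,i}$, for $(g,i)\in F\times J$. Let~$\cD^*$ be generated by all~$g^{-1}\cD$, for $g\in F$. An atom of~$\cD^*$ is specified by a block of a finite partition of~$X$ together with the coordinates in $F^{-1}F\times J$.

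Let $i\in J$ and let~$d^+$ be an atom of~$\cD^*$ contained in~$T_{1,i}$. Denote by~$d^-$ the set with the same specification, except that the coordinate $(1,i)$ is switched off. Deleting $(1,i)$ from a point of $d^+\cap Y^\circ$ shows that $d^-\cap\pi^{-1}[O_i]$ is nonempty. Let~$\cR(\cD)$ be the finite family of all the sets~$d^+$ and $d^-\cap\pi^{-1}[O_i]$ so obtained.

\begin{claim}
Suppose that~$c$ meets all members of a finite family $\cR\supseteq\cR(\cD)$ of open sets, and let $b\subseteq Y$ be nonempty and open. Then some selection~$c'$ meets all members of $\cR\cup\set{b}$ and satisfies $\nu_{c'}\res\cD=\nu_c\res\cD$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume that~$b$ is as in~\eqref{Eq:Basic}, with $\es\neq A\subseteq O_{t_0}$. Let~$Z$ be a witness set for~$\cR$. By Baire's Theorem, there is $x\in A\setminus GZ$ with trivial stabilizer. We must arrange, for $(g,i)\in H\times K$, that $g^{-1}x\in c'_i$ iff $(g,i)\in t_0$. Note that $(g,i)\in t_0$ implies $g^{-1}x\in O_i$. It thus suffices to perform finitely many operations of the following kind:
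\begin{quote}
given $i\in I$, a point $y\in O_i$ with trivial stabilizer, and a finite set $Z'\supseteq Z$ with $y\notin Z'$, reverse the membership of~$y$ in~$c_i$, without changing $c_i\cap Z'$, the other~$c_j$, or $\nu_c\res\cD$.
\end{quote}
For $i\notin J$, just modify~$c_i$ on a small neighborhood of~$y$.

Let $i\in J$. Since $y\in O_i$, switching on the coordinate $(1,i)$ in~$\sigma_c(y)$ gives a point of~$Y$. Hence the atom~$d$ of~$\cD^*$ containing~$\sigma_c(y)$ belongs to a pair $\set{d^+,d^-}$ as above; let~$d'$ be the other member. The open set $O_i\cap\sigma_c^{-1}[d']$ is nonempty, so it contains a point outside $Gy\cup Z'$ with trivial stabilizer. By Lemma~\ref{L:Small}(1), there are clopen sets~$E$ and~$E'$ of equal measure, missing~$Z'$, such that
\[
y\in E\subseteq O_i\cap\sigma_c^{-1}[d]\,,\qquad E'\subseteq O_i\cap\sigma_c^{-1}[d']\,,
\]
and the sets $gE$, $gE'$, for $g\in F$, are pairwise disjoint. Let~$c'$ be obtained by replacing~$c_i$ by its symmetric difference with $E\cup E'$.

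At each point outside $F(E\cup E')$, the maps~$\sigma_c$ and~$\sigma_{c'}$ take their values in the same atom of~$\cD$. Let $g\in F$. On $gE\cup gE'$, the only coordinate in $F\times J$ that has changed is $(g,i)$. Hence~$\sigma_c$ sends~$gE$ and~$gE'$ into the atoms of~$\cD$ containing~$gd$ and~$gd'$, respectively, while~$\sigma_{c'}$ sends them into the same two atoms in the opposite order. Since $\mu(gE)=\mu(gE')$, we get $\nu_{c'}\res\cD=\nu_c\res\cD$.
\end{proof}

We now construct increasing windows~$\cD_n$, with union~$\Clop Y$, and selections~$c^n$, such that~$c^n$ meets all atoms of~$\cD_n$ and all members of~$\cR(\cD_n)$, while~$\nu_{c^{n+1}}$ agrees with~$\nu_{c^n}$ on~$\cD_n$. Start with the trivial window. List all triples $(b,a_1,a_2)$, where $b\in\Clop Y$ and $a_1,a_2\in M\setminus\set{0}$, each of them infinitely often.

At step~$n$, pick an index~$j$ not used in~$\cD_n$ such that $O_j=X$. Choose a larger window~$\cD_{n+1}$ that uses~$j$ and contains the $n$th clopen subset of~$Y$. Finitely many applications of the Claim to~$\cD_n$ give a selection~$c$ with all properties required of~$c^{n+1}$. Suppose that the $n$th triple satisfies $b\in\cD_n$ and $\nu_c(b)=a_1+a_2$. By Lemma~\ref{L:Small}(3) we can then redefine~$c_j$, without changing it on a witness set, so that
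\[
\nu_c(b\cap T_{1,j})=a_1\quad\text{and}\quad\nu_c(b\setminus T_{1,j})=a_2\,.
\]
This does not affect the preimages under~$\sigma_c$ of the members of~$\cD_n$. In either case, let~$c^{n+1}$ be the resulting selection.

The union~$\nu$ of all $\nu_{c^n}\res\cD_n$ is finitely additive, is $G$-invariant, and extends~$\mu$, because each~$\nu_{c^n}$ has those properties. It vanishes only at~$\es$ because~$c^n$ meets all atoms of~$\cD_n$. By the treatment of the triples, it is a V-measure.
\end{proof}

\section{Representing simple refinement monoids}\label{S:Simple}

In this section we reach our second main result, Theorem~\ref{T:Simple}. We keep the assumptions of Section~\ref{S:Measures} on~$M$ and we fix a nonzero element $u\in M$. The use of ladders at limit stages is borrowed from the theory of almost free structures (see Eklof and Mekler~\cite{EM}). Open projections are dual to relatively complete subalgebras, for which we refer to Heindorf and Shapiro~\cite{HS}.

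\subsection{The construction}
We define an inverse system of metrizable Boolean spaces~$X_\alpha$, for $\alpha<\omega_1$, with surjective bonding maps and compatible V-measures, all denoted by~$\mu$. We also define an ascending sequence of countable groups~$G_\alpha$. The group~$G_\alpha$ acts on all~$X_\beta$ with $\beta\geq\alpha$, compatibly with the bonding maps and preserving~$\mu$. Writing~$p$ for the projection to~$X_0$, we require that~$p$ be constant on no nonempty open subset of~$X_\alpha$ and that~$G_\alpha$ act $p$-freely on~$X_\alpha$. We identify each clopen subset of~$X_\alpha$ with its preimages at later stages.

Take~$X_0$, of total measure~$u$, from Theorem~\ref{T:DV}(1), and take~$G_0$ from Lemma~\ref{L:GroupExt} applied to the trivial group. At limit stages, take the inverse limit of the spaces and the union of the groups. The requirements persist, as every clopen set comes from an earlier stage. Given~$X_\alpha$ and~$G_\alpha$, let~$X_{\alpha+1}$ be the measured space~$Y$ of Lemma~\ref{L:MeasExt}, for a family of open sets specified below. Since $Y\to X_\alpha$ is semi-open, the requirements on~$p$ and~$G_\alpha$ hold on~$Y$. Enlarge~$G_\alpha$ to~$G_{\alpha+1}$ by Lemma~\ref{L:GroupExt}.

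If~$\alpha$ is zero or a successor, we take $O_i=X_\alpha$ for all $i<\omega$, so that
\begin{equation}\label{Eq:Product}
X_{\alpha+1}=X_\alpha\times(2^\omega)^{G_\alpha}\,.
\end{equation}

Now let $\alpha=\delta$ be a limit ordinal. Let $\Lambda=\setm{v_k,w_k}{k<\omega}$ be the poset generated by the relations $v_{k+1}<v_k$ and $w_k<v_k$. Let~$\top$ be a new element above~$\Lambda$ and let~$*$ be a further symbol. Write $\Clop X_\delta=\setm{A_k}{k<\omega}$ and set
\[
\Lambda(x)=\setm{v_k}{k<\omega}\cup\setm{w_k}{x\in A_k}\,,\quad\text{for }x\in X_\delta\,.
\]
The non-minimal elements of~$\Lambda(x)$ form the chain $v_0>v_1>\cdots$, and~$v_k$ covers a minimal element iff $x\in A_k$. Hence
\begin{equation}\label{Eq:Code}
\Lambda(x)\cong\Lambda(x')\quad\text{implies}\quad x=x'\,.
\end{equation}

Pick successor ordinals $\eta_0<\eta_1<\cdots$ with supremum~$\delta$. Define
\[
\lambda_n\colon X_\delta\to\set{*,\top}\cup\setm{v_k,w_k}{k\leq n}
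\]
by projecting to~$X_{\eta_n+1}$, taking the coordinate at $1\in G_{\eta_n}$ in~\eqref{Eq:Product}, and applying a fixed continuous surjection from~$2^\omega$ onto that finite set. By~\eqref{Eq:Product} and the surjectivity of the bonding maps, the following holds for every $m<\omega$.
\begin{itemize}
\item[(I)] For $g\in G_{\eta_m}$ and $n<m$, the value $\lambda_n(g^{-1}x)$ depends only on the image of~$x$ in~$X_{\eta_m}$. That image, and all values $\lambda_n(g^{-1}x)$ for $g\in G_{\eta_m}$ and $n\geq m$, can be prescribed independently.
\end{itemize}
Let~$C_\delta$ be the closed set of all $x\in X_\delta$ such that $\lambda_n(x)=*$ for every~$n$. For $x\notin C_\delta$, let~$\lambda(x)$ be the first value~$\lambda_n(x)$ different from~$*$. The family defining~$X_{\delta+1}$ consists of infinitely many copies of~$X_\delta$ together with the sets
\[
O_r=\setm{x\in X_\delta\setminus C_\delta}{r\in\Lambda(x)\text{ and }\lambda(x)\leq r}\,,\quad\text{for }r\in\Lambda\,.
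\]
Each~$O_r$ is relatively clopen in $X_\delta\setminus C_\delta$. This completes the construction.

By~(I), the image of~$C_\delta$ in~$X_{\eta_m}$ is a nonempty clopen set. As all orbits of~$G_{\eta_m}$ in~$X_{\eta_m}$ are dense, it follows that
\begin{equation}\label{Eq:Onto}
G_\delta C_\delta\text{ projects onto }X_\gamma\,,\quad\text{for every }\gamma<\delta\,.
\end{equation}

We set $X=\varprojlim_{\alpha<\omega_1}X_\alpha$, with projections~$\pi_\alpha$, and $G=\bigcup_{\alpha<\omega_1}G_\alpha$. The space~$X$ has weight~$\aleph_1$ and carries a $G$-invariant V-measure~$\mu$. The action of~$G$ on~$X$ is $p$-free, where $p=\pi_0$.

\subsection{Images of clopen sets}
For a limit ordinal~$\delta$, denote by~$\cL_\delta$ the set of images in~$X_\delta$ of the clopen subsets of~$X_{\delta+1}$. Observe that $O_r\subseteq O_{r'}$ for $r\leq r'$, while $O_r\cap O_{r'}=\es$ for incomparable~$r$ and~$r'$. By~\eqref{Eq:Image}, the members of~$\cL_\delta$ are therefore the finite unions of sets $A\cap\ol{O_t}$, where~$A$ is clopen and~$t$ is a finite partial \emph{function} from~$G_\delta$ to~$\Lambda$.

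\begin{lemma}\label{L:Open}
The map~$\pi_\beta$ is open for every successor ordinal~$\beta$. Consequently, $\cL_\delta=\setm{\pi_\delta[b]}{b\in\Clop X}$ for every limit ordinal~$\delta$.
\end{lemma}

\begin{proof}
We show by induction on $\alpha\geq\beta$ that $X_\alpha\to X_\beta$ is open. The limit steps and the steps~\eqref{Eq:Product} are clear. For the step from a limit ordinal~$\delta$ to $\delta+1$, it suffices to verify that each $A\cap\ol{O_t}$ has clopen image in~$X_{\eta_m}$ for all large~$m$.

Take~$m$ so large that $\dom t\subseteq G_{\eta_m}$, all values of~$t$ lie in the range of~$\lambda_m$, and the clopen sets~$A$ and $\setm{x}{t(g)\in\Lambda(g^{-1}x)}$, for $g\in\dom t$, come from~$X_{\eta_m}$. By~(I), a point $x\in X_{\eta_m}$ lies in the image of $A\cap O_t$ iff it lies in all those clopen sets and, for each $g\in\dom t$, the sequence $(\lambda_n(g^{-1}x)\mid n<m)$ either consists of~$*$ only or has its first other entry $\leq t(g)$. That image is thus clopen, so it is also the image of $A\cap\ol{O_t}$.

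The second statement follows from the openness of~$\pi_{\delta+1}$.
\end{proof}

For $y\in X_\delta$, set $H_y=\setm{g\in G_\delta}{y\in gC_\delta}$. Let~$J_y$ be the set of finite partial functions~$t$ on~$H_y$ such that $t(g)\in\Lambda(g^{-1}y)$ for all $g\in\dom t$. We write $t\leq t'$ if $\dom t\supseteq\dom t'$ and $t(g)\leq t'(g)$ for all $g\in\dom t'$.

\begin{lemma}\label{L:Germs}
Consider the join-semilattice of germs at~$y$ of members of~$\cL_\delta$. The map sending~$t$ to the germ of~$\ol{O_t}$ is an isomorphism from~$J_y$ onto the poset of its join-irreducible elements.
\end{lemma}

\begin{proof}
If $g\notin H_y$ or $r\notin\Lambda(g^{-1}y)$, then~$gO_r$ either contains or misses a neighborhood of~$y$. Hence each germ is a finite, possibly empty, union of germs of sets~$\ol{O_t}$ with $t\in J_y$. Clearly $t\leq t'$ implies $O_t\subseteq O_{t'}$. It remains to prove, for $t,t_1,\dots,t_l\in J_y$, that if $\ol{O_t}\subseteq\bigcup_j\ol{O_{t_j}}$ near~$y$, then $t\leq t_j$ for some~$j$.

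Let~$F$ be the union of the domains of~$t$ and of all~$t_j$. For large~$m$, use~(I) to find~$y_m$, with the same image in~$X_{\eta_m}$ as~$y$, such that $\lambda_m(g^{-1}y_m)$ equals~$t(g)$ for $g\in\dom t$ and equals~$\top$ for the other $g\in F$. Since $F\subseteq H_y$, those are also the values $\lambda(g^{-1}y_m)$. The~$y_m$ converge to~$y$ and eventually lie in~$O_t$. Hence $y_m\in\ol{O_{t_j}}$ for some~$m$ and~$j$. Since $y_m\notin FC_\delta$, we get $y_m\in O_{t_j}$, and so $t\leq t_j$.
\end{proof}

\begin{lemma}\label{L:Local}
Let $h\colon U\to V$ be a homeomorphism between clopen subsets of~$X_\delta$ that carries the members of~$\cL_\delta$ contained in~$U$ onto those contained in~$V$. Let $g_0\in G_\delta$ and $x\in U\cap g_0C_\delta$. Then there are $g\in G_\delta$ and a clopen neighborhood $N\subseteq U$ of~$x$ such that $h=g$ on $N\cap g_0C_\delta$.
\end{lemma}

\begin{proof}
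By Lemma~\ref{L:Germs}, $h$ induces an isomorphism $J_y\to J_{h(y)}$ for each $y\in U$. The top of~$J_y$ is the empty function. Its coatoms are the functions $\set{(g,v_0)}$ for $g\in H_y$, which correspond to the germs of the sets~$gD$, where $D=\ol{O_{v_0}}$. For $g\notin H_y$, the germ of~$gD$ at~$y$ is empty or full. The elements of~$J_y$ lying below the coatom $\set{(g,v_0)}$, and below no other coatom, form a copy of~$\Lambda(g^{-1}y)$.

Since coatoms are sent to coatoms, there are $g_1\in G_\delta$ and a clopen neighborhood $N\subseteq U$ of~$x$ such that $h[N\cap g_0D]=h[N]\cap g_1D$. For each $y\in N\cap g_0C_\delta$, it follows that $g_1\in H_{h(y)}$ and that the coatom of~$J_y$ indexed by~$g_0$ is sent to the coatom of~$J_{h(y)}$ indexed by~$g_1$. Hence $\Lambda(g_0^{-1}y)\cong\Lambda(g_1^{-1}h(y))$. By~\eqref{Eq:Code}, $h(y)=g_1g_0^{-1}y$.
\end{proof}

\subsection{The representation theorem}

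\begin{theorem}\label{T:Simple}
Let~$M$ be a countable simple conical refinement monoid without atoms and let $u\in M\setminus\set{0}$. There are a Boolean space~$X$ of weight~$\aleph_1$ and a V-measure $\mu\colon\Clop X\to M$, with $\mu(X)=u$, such that two clopen subsets of~$X$ are homeomorphic iff they have the same measure.
\end{theorem}

\begin{proof}
We use the space constructed above. Two clopen sets of equal measure come from some~$X_{\alpha+1}$, so they are $G_{\alpha+1}$-equidecomposable, thus homeomorphic. For the converse, it suffices to prove that every homeomorphism $h\colon U\to V$ between clopen subsets of~$X$ is piecewise in~$G$.

Fix $\beta<\omega_1$. For $g\in G$, let~$\Omega_g$ be the interior of
\[
\setm{x\in U}{\pi_\beta h(x)=\pi_\beta(gx)}\,.
\]
By Lemma~\ref{L:Unique}, the~$\Omega_g$ are pairwise disjoint. We will show that their union~$\Omega$ is~$U$.

Call a limit ordinal $\delta>\beta$ \emph{good} if~$U$ and~$V$ come from~$X_\delta$, the map~$h$ induces a homeomorphism $h_\delta\colon\pi_\delta[U]\to\pi_\delta[V]$, and~$\pi_\beta h$ factors through~$\pi_\gamma$ for some $\gamma<\delta$. Since~$\Clop X$ is the union of the continuous chain of the countable algebras~$\Clop X_\alpha$, the good ordinals are unbounded in~$\omega_1$. We claim that for every good~$\delta$,
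\begin{equation}\label{Eq:Cover}
U\cap\pi_\delta^{-1}[G_\delta C_\delta]\subseteq\bigcup_{g\in G_\delta}\Omega_g\,.
\end{equation}
Indeed, let $x\in U$ and $g_0\in G_\delta$ with $\pi_\delta(x)\in g_0C_\delta$. By Lemma~\ref{L:Open}, $h_\delta$ satisfies the assumption of Lemma~\ref{L:Local}. Thus $h_\delta=g$ on $N\cap g_0C_\delta$, for some $g\in G_\delta$ and some clopen neighborhood $N\subseteq\pi_\delta[U]$ of~$\pi_\delta(x)$. Choose~$m$ such that $\eta_m\geq\beta,\gamma$, the set~$N$ comes from~$X_{\eta_m}$, and $g_0,g\in G_{\eta_m}$. By~(I), the image of $N\cap g_0C_\delta$ in~$X_{\eta_m}$ is clopen. Both~$\pi_\beta h$ and~$\pi_\beta g$ factor through~$\pi_{\eta_m}$, so they agree on the preimage in~$X$ of that clopen set. Hence $x\in\Omega_g$, which proves~\eqref{Eq:Cover}.

Fix a good~$\delta$. The set~$G_\delta C_\delta$ is dense in~$X_\delta$ by~\eqref{Eq:Onto}, and~$\pi_\delta$ is semi-open by Lemma~\ref{L:Open} and~\eqref{Eq:Image}. The left-hand side of~\eqref{Eq:Cover} is thus dense in~$U$. Consequently, $\Omega_g=\es$ for all $g\notin G_\delta$. For $g\in G_\delta$, the set~$\Omega_g$ is the interior of a union of fibers of the open map~$\pi_{\delta+1}$, so it is itself a union of such fibers. Hence so is~$\Omega$. Now apply~\eqref{Eq:Onto} and~\eqref{Eq:Cover} to a good ordinal $\delta'>\delta$. They show that~$\Omega$ meets every fiber of~$\pi_{\delta+1}$ contained in~$U$. Therefore $\Omega=U$.

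By compactness, the nonempty~$\Omega_g$ form a finite clopen partition of~$U$. We have thus found, for every $\beta<\omega_1$, a map $f_\beta\colon U\to X$, piecewise in~$G$, such that $\pi_\beta f_\beta=\pi_\beta h$. In particular $pf_\beta=ph$, so by Lemma~\ref{L:Unique} all~$f_\beta$ are equal. Their common value is~$h$.
\end{proof}

By Stone duality we obtain the following.

\begin{corollary}\label{C:Simple}
A nonzero countable simple commutative monoid is isomorphic to~$\Typ B$, for some Boolean algebra~$B$, iff it is a conical refinement monoid. In that case~$B$ can be taken with at most~$\aleph_1$ elements.
\end{corollary}

\begin{proof}
Necessity is clear. Let~$M$ be a nonzero countable simple conical refinement monoid. If~$M$ has an atom~$e$, then by simplicity and refinement each element of~$M$ equals~$ne$ for a unique $n<\omega$, so the two-element algebra will do. Otherwise set $B=\Clop X$, with~$X$ as in Theorem~\ref{T:Simple}. The elements of~$\Typ B$ are the homeomorphism types of the finite topological sums $\bigsqcup_kU_k$, where $U_k\in\Clop X$. Send such a sum to $\sum_k\mu(U_k)$. A homeomorphism between two such sums splits into homeomorphisms between clopen subsets of~$X$, so this defines a monoid homomorphism. It is one-to-one by refinement and Theorem~\ref{T:Simple}. It is onto because every element of~$M$ is a finite sum of elements below~$u$.
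\end{proof}

If~$B$ is countable and~$\Typ B$ is simple and nonzero, then~$B$ is either finite or atomless. Thus~$\Typ B$ is either the monoid of nonnegative integers or the two-element semilattice. For every other monoid in Corollary~\ref{C:Simple}, the bound~$\aleph_1$ is optimal.

\begin{problem}
Which countable conical refinement monoids are isomorphic to~$\Typ B$ for some Boolean algebra~$B$?
\end{problem}

Some restriction is needed outside the simple case. An atom of~$\Typ B$ can only be the type of the two-element algebra, so the free commutative monoid on two generators does not occur.

\end{document}
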